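\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\D}{\mathscr{D}^s_{\mu}}
\newcommand{\A}{\mathscr{A}^s_{\mu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ctrl}{\text{controlled terms}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[The Fredholm property for axisymmetric fluids]
{A short proof of the Fredholm property\\ for axisymmetric ideal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lichtenfelz, Misio{\l}ek and Preston
that the $L^2$ exponential map on the axisymmetric volume-preserving
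diffeomorphisms of a $3$-manifold is Fredholm of index zero at, and near,
every smooth swirl-free velocity field. The principal part of its derivative
is inverted by an elementary induction on the Sobolev order. One argument
covers closed manifolds, manifolds with boundary and Euclidean space, with no
restriction on the topology or on the axis of symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be an oriented Riemannian manifold with volume form $\mu$. The
velocity $u$ of an ideal fluid filling $M$ is tangent to $\partial M$ and
satisfies the Euler equations
\begin{equation}\label{euler}
\partial_t u+\nabla_u u=-\nabla p,\qquad \diver u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
Arnold \cite{Ar} identified the flow $\gamma_t$ of $u$ with a geodesic of the
right-invariant $L^2$ metric on the group of volume-preserving
diffeomorphisms. Ebin and Marsden \cite{EM} showed that on the Sobolev group
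$\D$, with $s>\frac12\dim M+1$, these geodesics define a smooth exponential map
\[
\exp_e\colon \mathcal U\subseteq T_e\D\to\D,\qquad \exp_e u_0=\gamma_1 ,
\]
where $e$ is the identity and $\mathcal U$ is the open set of data whose
solution exists for $0\le t\le 1$.

Ebin, Misio{\l}ek and Preston \cite{EMP} proved that this map is Fredholm of
index zero on closed surfaces, and that it need not be Fredholm in dimension
three. Paradifferential proofs for closed surfaces were given by Shnirelman
\cite{Sh} and Li \cite{Li}, and the two-dimensional problem with boundary was
treated by Benn, Misio{\l}ek and Preston \cite{BMP}. Lichtenfelz, Misio{\l}ek
and Preston \cite{LMP} then recovered the Fredholm property in dimension three
under a symmetry assumption. They restrict $\exp_e$ to the fields commuting
with a Killing field $K$, and prove that its derivative is Fredholm of index
zero at every smooth, rapidly decaying $u_0$ with $\langle u_0,K\rangle=0$,
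and at all nearby fields.

Here we give a simpler proof of their theorem; see Theorem~\ref{main} and
Corollary~\ref{small}. We keep two ideas from the earlier work, and reprove
both. The first, from \cite{EMP,MP}, is to split $d\exp_e$ into an invertible
operator $\Omega$ and a remainder. The second, from \cite{LMP}, is that the
remainder is compact because $\curl u_0$ is a multiple of $K$.

Most of the analysis lies in the invertibility of $\Omega$ on $H^s$, which
\cite{LMP} quote from \cite[Prop.~7]{EMP}. The operator is positive on $L^2$,
and the established method carries this positivity over to $H^s$, up to lower
order terms, by commutator estimates. A boundary obstructs that method, and
\cite{EMP} obtained only an $L^2$ result in that case. The obstruction was
overcome in \cite{BMP}, for stream functions on the periodic half-plane, by
constructing a specially weighted Sobolev inner product and estimating a
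family of boundary integrals.

We need no positivity in higher Sobolev norms. The field $\Omega w$ is the
time average of the divergence-free fields $z_t$ for which
$(\gamma_t^*g)(z_t,\cdot)-w^\flat$ is exact. A Lie derivative tangent to the
boundary turns this relation into another of the same form, which gives an
induction on the Sobolev order. The one missing derivative is then found
pointwise, by inverting an average of positive $2\times2$ matrices. No
boundary integrals, stream functions or pseudodifferential operators appear.
This argument, Lemma~\ref{invertible}, is our contribution. Its ingredients
have precedents. Trading invariance for regularity goes back to \cite{EM}
(see also Bruveris \cite{Br}), and Heslin \cite{He} inverts a related averaged
operator on the torus by commuting it with coordinate derivatives. Estimating
tangential derivatives before normal ones is the classical scheme of elliptic
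theory \cite{Ni}, and a deformation of $\Omega$ to the identity is also used
in \cite{BMP}.

The paper is organized as follows. Section~\ref{sec:back} lists the standard
facts we use and derives the splitting from Kelvin's circulation theorem.
Section~\ref{sec:axi} treats axisymmetric fields and their vorticity, and
Section~\ref{sec:fred} contains the Fredholm theorem and its corollaries.

\section{Background and notation}\label{sec:back}

From now on $M$ is either Euclidean $\R^3$ or a compact connected oriented
Riemannian $3$-manifold with smooth, possibly empty, boundary. We fix a real
number $s>5/2$. On $\R^3$ the elements of $\D$ differ from $e$ by an $H^s$
map. On compact $M$, ``Schwartz class'' just means smooth.

We write $\|\cdot\|_r$ for the $H^r$ norm. It is defined by covariant
derivatives for integer $r$ and by interpolation otherwise, so isometries
preserve it. Let $V^r$ be the space of divergence-free $H^r$ vector fields
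tangent to $\partial M$, and let $V^\infty=\bigcap_rV^r$. Thus $V^s=T_e\D$.
Besides basic functional analysis and Sobolev space theory, we use three
standard facts.

\begin{enumerate}
\item[(A)] \emph{Hodge decomposition} \cite[Ch.~5 and 17]{Ta}. The
$L^2$-orthogonal projection $P$ onto $V^0$ has the gradient fields as its
kernel and maps $H^r$ boundedly onto $V^r$ for all $r\ge0$. In particular
$V^\infty$ is dense in $V^r$. For $r\ge1$ and $v\in V^r$,
\begin{equation}\label{divcurl}
\|v\|_r\lesssim\|v\|_0+\|dv^\flat\|_{r-1}.
\end{equation}
\item[(B)] \emph{Well-posedness} (\cite{EM}; for $\R^3$ see \cite{In}). The
group $\D$ is a Hilbert manifold with smooth right translations. Solutions of
\eqref{euler} are unique, $\exp_e$ is smooth, and $d\exp_e(0)=I$. For data in
$V^\infty$ the lifespan is independent of $s$, so the geodesic depends
smoothly on time and on the data in every Sobolev norm.
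\item[(C)] \emph{Continuation} (\cite{BKM}; for compact $M$ see
\cite[Ch.~17, \S\S2--3]{Ta}). A solution with data in $V^\infty$ whose
vorticity is bounded on $[0,T)\times M$ continues past $T$.
\end{enumerate}
Fact (C) serves only to show that the fields in Theorem~\ref{main} lie in
$\mathcal U$.

For a one-form $\alpha$ we abbreviate $P\alpha^\sharp$ to $P\alpha$, and we
write $\alpha\equiv\beta$ if $P\alpha=P\beta$, that is, if $\alpha-\beta$ is
exact. Pull-backs and Lie derivatives respect this relation, since they
commute with $d$. For a symmetric $2$-tensor $h$, we write $hz$ for the
one-form $h(z,\cdot)$. Equation \eqref{euler} says that
$(\partial_t+\Lie_u)u^\flat\equiv0$, which integrates to Kelvin's theorem
\begin{equation}\label{kelvin}
\gamma_t^*u_t^\flat\equiv u_0^\flat .
\end{equation}

Fix $u_0\in V^\infty\cap\mathcal U$ and put $g_t=\gamma_t^*g$ for
$0\le t\le1$. These metrics are uniformly equivalent to $g_0=g$, and they are
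bounded and continuous in $t$ in every $C^m$ norm. For $r\ge0$ and $w\in V^r$
the problem
\begin{equation}\label{Lambda}
g_tz\equiv w^\flat,\qquad z\in V^r,
\end{equation}
has a unique solution $z=\Lambda_tw$. Indeed, pushing forward by $\gamma_t$
turns it into $\gamma_{t*}z=P(\gamma_{t*}w^\flat)$. The operator $\Lambda_t$
is the inverse of $z\mapsto P(g_tz)$, so it is bounded on $V^r$ and norm
continuous in $t$. Also $\Lambda_0=I$. We define two more bounded operators
on $V^r$ by
\[
\Omega=\int_0^1\Lambda_t\,dt,\qquad By=P(\iota_ydu_0^\flat).
\]
The following splitting is due to \cite{EMP} and \cite[Thm.~5.6]{MP}.

\begin{prop}\label{splitting}
Let $\Phi_t$ solve the linear equation $\dot\Phi_t=\Lambda_t(I-B\Phi_t)$,
$\Phi_0=0$, in the bounded operators on $V^s$. Then
\begin{equation}\label{split}
d\exp_e(u_0)=D\gamma_1\,\Phi_1,\qquad
\Phi_1=\Omega-\int_0^1\Lambda_tB\Phi_t\,dt .
\end{equation}
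\end{prop}

\begin{proof}
The second formula is the integrated equation. By density it suffices to check
the first on $w\in V^\infty$. Write the geodesic with initial velocity
$u_0+\epsilon w$ as $\gamma_t\circ\psi_t^\epsilon$, and set
\[
\xi_t^\epsilon=\dot\psi_t^\epsilon\circ(\psi_t^\epsilon)^{-1},\qquad
y_t=\partial_\epsilon\psi_t^\epsilon\big|_{\epsilon=0}\in V^\infty .
\]
Then $y_0=0$ and $d\exp_e(u_0)w=D\gamma_1\,y_1$. The velocity field of this
geodesic is $u_t+\gamma_{t*}\xi_t^\epsilon$, so \eqref{kelvin}, applied to
both geodesics, gives
\[
u_0^\flat+\epsilon w^\flat
\equiv(\psi_t^\epsilon)^*\big(\gamma_t^*u_t^\flat+g_t\xi_t^\epsilon\big)
\equiv(\psi_t^\epsilon)^*\big(u_0^\flat+g_t\xi_t^\epsilon\big).
\]
At $\epsilon=0$ we have $\psi_t^\epsilon=e$, $\xi_t^\epsilon=0$ and
$\partial_\epsilon\xi_t^\epsilon=\dot y_t$. Differentiating there,
\[
w^\flat\equiv\Lie_{y_t}u_0^\flat+g_t\dot y_t
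\equiv\iota_{y_t}du_0^\flat+g_t\dot y_t .
\]
This says that $\dot y_t=\Lambda_t(w-By_t)$. Hence $y_t=\Phi_tw$.
\end{proof}

\section{Axisymmetric diffeomorphisms and vector fields}\label{sec:axi}

Let $K$ be a Killing field on $M$ that is tangent to $\partial M$ and not
identically zero, and let $\varphi_\tau$ be its flow. Following \cite{LMP},
the \emph{axisymmetric} diffeomorphisms and vector fields are the elements of
\[
\A=\{\eta\in\D:\eta\circ\varphi_\tau=\varphi_\tau\circ\eta
\text{ for all }\tau\},\qquad E=\{v\in V^s:[K,v]=0\}.
\]
Equivalently, $E$ is the subspace of $V^s$ fixed by all $\varphi_{\tau*}$.
The next statement is from \cite[\S3]{LMP}. We prove it by the classical
argument for fixed point sets of isometries \cite{Ko}.

\begin{prop}\label{manifold}
The group $\A$ is a smooth submanifold of $\D$ with
$T_\eta\A=\{v\circ\eta:v\in E\}$, and $\exp_e$ maps $E\cap\mathcal U$ into
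$\A$.
\end{prop}

\begin{proof}
Isometries carry solutions of \eqref{euler} to solutions, so
\[
\exp_e(\varphi_{\tau*}v)=\varphi_\tau\circ\exp_e(v)\circ\varphi_{-\tau}.
\]
This gives the last assertion. A small ball about $0$ in $V^s$ is invariant
under all $\varphi_{\tau*}$, and $\exp_e$ maps it diffeomorphically onto a
neighborhood of $e$. For $v$ in this ball, the same identity shows that
$\exp_ev\in\A$ if and only if $v\in E$. This is a submanifold chart at $e$,
and right translations carry it to every point of $\A$.
\end{proof}

\subsection{Swirl and vorticity}

The \emph{swirl} of $v\in E$ is the function $\langle v,K\rangle$, and $v$ is
\emph{swirl-free} if it vanishes. Since $\Lie_Kv^\flat=0$, Cartan's formula
gives
\begin{equation}\label{cartan}
\iota_Kdv^\flat=-d\langle v,K\rangle .
\end{equation}
Thus it costs nothing to allow a constant swirl. The next lemma extends
\cite[Lemma~5.2]{LMP} to arbitrary $K$.

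\begin{lem}\label{vorticity}
If $u_0\in E$ is of Schwartz class and has constant swirl, then
$du_0^\flat=\phi\,\iota_K\mu$ for a function $\phi$ of Schwartz class.
\end{lem}

\begin{proof}
Write $du_0^\flat=\iota_\omega\mu$, where $\omega=\curl u_0$. By
\eqref{cartan}, $\omega\times K=0$. So $\omega=\phi K$ with $\phi$ smooth
wherever $K\ne0$.

At a zero of $K$ take normal coordinates. If the zero is on $\partial M$, take
normal coordinates of $\partial M$ together with the distance $x^3$ to
$\partial M$. In either case the flow is linear and orthogonal in these
coordinates, so we may assume that $K=a(x^1\partial_2-x^2\partial_1)$. Here
$a\neq0$, because a Killing field vanishing on an open set vanishes
identically. As $\omega$ is parallel to $K$, we have
$x^1\omega^1+x^2\omega^2=0$. Hence $\omega^2$ vanishes on $\{x^1=0\}$, and
\[
\phi=\frac{\omega^2}{ax^1}
=\frac1a\int_0^1(\partial_1\omega^2)(\tau x^1,x^2,x^3)\,d\tau
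\]
extends smoothly across the axis.

It remains to check decay on $\R^3$. If $K$ has a zero, the coordinates are
global, and we use the quotient for $|x^1|\ge1$ and the integral for
$|x^1|\le1$. Otherwise the affine field $K$ is bounded away from zero, and we
use $\phi=\langle\omega,K\rangle/|K|^2$.
\end{proof}

Global existence now follows in the usual way; compare \cite{UY} and
\cite[Thm.~5.3]{LMP}.

\begin{cor}\label{global}
For such $u_0$ the solution of \eqref{euler} exists for all $t\ge0$. In
particular $u_0\in\mathcal U$.
\end{cor}

\begin{proof}
The flow $\gamma_t$ preserves $K$ and $\mu$, so \eqref{kelvin} gives
$du_t^\flat=(\phi\circ\gamma_t^{-1})\,\iota_K\mu$. Hence
\[
m(t):=\|\curl u_t\|_{L^\infty}=\sup_x|\phi(x)|\,|K(\gamma_t(x))| .
\]
On compact $M$ this is bounded. On $\R^3$ we have
$|K(\gamma_t(x))|\lesssim1+|x|+\int_0^t\|u_\tau\|_{L^\infty}d\tau$, and the
Biot--Savart law gives $\|u_t\|_{L^\infty}\lesssim\|u_t\|_0+m(t)$.\footnote{Cut
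the kernel smoothly at distance one. The inner part is integrable. In the
outer part move the curl onto the kernel, whose derivative is square
integrable.} Energy is conserved, so $m(t)\lesssim1+t+\int_0^tm$, and $m$ is
bounded on bounded intervals by Gr\"onwall's inequality. In both cases (C)
applies.
\end{proof}

\section{The Fredholm property of the exponential map}\label{sec:fred}

\subsection{The case of constant swirl}

The following theorem contains \cite[Thm.~5.4]{LMP}.

\begin{thm}\label{main}
Let $M$ be $\R^3$ or a compact $3$-manifold, possibly with boundary, with a
Killing field $K$ as above, and let $s>5/2$. Let $u_0$ be an axisymmetric
field of Schwartz class whose swirl is zero or, more generally, constant. Then
$u_0\in\mathcal U$, and
\[
d\exp_e(u_0)\colon T_e\A\to T_{\exp_eu_0}\A
\]
is a Fredholm operator of index zero.
\end{thm}

We take the two terms of $\Phi_1$ in \eqref{split} in turn. The first needs no
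symmetry.

\begin{lem}\label{invertible}
The operator $\Omega$ is an isomorphism of $V^r$ for every $r\ge0$.
\end{lem}

\begin{proof}
For a probability measure $\nu$ on $[0,1]$ let
$\Omega_\nu=\int\Lambda_t\,d\nu(t)$. We prove by induction on the integer
$k\ge0$ that
\begin{equation}\label{apriori}
\|w\|_k\lesssim\|\Omega_\nu w\|_k\qquad\text{for all }w\in V^\infty,
\end{equation}
with a constant independent of $\nu$. Put $z_t=\Lambda_tw$ and
$\bar z=\int z_t\,d\nu=\Omega_\nu w$, so that $z_0=w$ and
\begin{equation}\label{basic}
g_tz_t\equiv w^\flat .
\end{equation}
For $k=0$, relation \eqref{basic} gives
\[
\|w\|_0^2\le\|g_tz_t\|_0^2\lesssim\int_Mg_t(z_t,z_t)\,\mu
=\langle w,z_t\rangle_{L^2}.
\]
Averaging in $t$ yields $\|w\|_0^2\lesssim\|w\|_0\|\bar z\|_0$, as required.

Now assume \eqref{apriori} for $k$. Call an expression \emph{controlled} if
its $H^k$ norm is $\lesssim\|\bar z\|_{k+1}$, uniformly in $t$, $\nu$ and $w$.
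By the induction hypothesis $w$ is controlled, and hence so is $z_t$. It
suffices to control the first derivatives of $z_t$, because $z_0=w$.

\smallskip
\emph{Tangential derivatives.} Let $X$ be a smooth vector field tangent to
$\partial M$; on $\R^3$ take $X$ constant. Put
$\delta_Xz=[X,z]+(\diver X)z$. This operator preserves $V^\infty$, because
$\iota_{\delta_Xz}\mu=\Lie_X\iota_z\mu$ is closed and the bracket of two
fields tangent to $\partial M$ is tangent to $\partial M$. Applying $\Lie_X$
to \eqref{basic} gives
\[
g_t\,\delta_Xz_t\equiv\Lie_Xw^\flat+\big((\diver X)g_t-\Lie_Xg_t\big)z_t .
\]
This is again a problem of the form \eqref{Lambda}, and its last term is
controlled. So, with $w'=P(\Lie_Xw^\flat)\in V^\infty$,
\begin{equation}\label{tangential}
\delta_Xz_t=\Lambda_tw'+\ctrl .
\end{equation}
Average in $t$. Since $\delta_X\bar z$ is controlled, so is $\Omega_\nu w'$,
and then so is $w'$, by the induction hypothesis. By \eqref{tangential},
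$[X,z_t]$ is controlled.

On $\R^3$ this completes the induction. If $M$ is compact, cover it by
finitely many coordinate balls and half-balls $\{x^3\ge0\}$, each relatively
compact in a larger chart. Taking for $X$ cut-offs of the coordinate fields,
we control every derivative $\partial_iz_t$ except $\partial_3z_t$ in the
half-balls.

\smallskip
\emph{The normal derivative.} In a half-ball, $\diver z_t=0$ shows that
$\partial_3z_t^3$ is controlled. By \eqref{basic} we have
$d(g_tz_t)=dw^\flat$. For $a=1,2$, the $(3,a)$ component of this identity
reads
\[
\sum_{b=1}^2(g_t)_{ab}\,\partial_3z_t^b=c_a+\ctrl,
\qquad c_a=(dw^\flat)_{3a}.
\]
The point is that $c=(c_1,c_2)$ does not depend on $t$. With $h_t$ the
positive definite matrix $((g_t)_{ab})_{a,b\le2}$, we get
\begin{equation}\label{normal}
\partial_3(z_t^1,z_t^2)=h_t^{-1}c+\ctrl .
\end{equation}
Average in $t$. Since $\partial_3\bar z$ is controlled, so is
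$\big(\int h_t^{-1}d\nu\big)c$. The matrix $\int h_t^{-1}d\nu$ is positive
definite with bounded derivatives, uniformly in $x$ and $\nu$, so its inverse
is a bounded multiplier on $H^k$. Hence $c$ is controlled, and by
\eqref{normal} so is $\partial_3z_t$. This proves \eqref{apriori}.

\smallskip
By density, \eqref{apriori} holds on $V^k$. Taking for $\nu$ the convex
combinations of the unit mass at $0$ and Lebesgue measure, we see that the
operators $(1-\theta)I+\theta\Omega$, $0\le\theta\le1$, are uniformly bounded
below on $V^k$. The first is onto, so by the method of continuity
\cite[Thm.~5.2]{GT} the last is too. Thus $\Omega^{-1}P$ is bounded on $H^k$
for every integer $k\ge0$, and by interpolation on every $H^r$.
\end{proof}

The second term is where the hypothesis on the swirl enters; compare
\cite[Lemma~5.8]{LMP}.

\begin{lem}\label{compact}
The operator $B\colon E\to V^s$ is compact.
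\end{lem}

\begin{proof}
A field $y\in E$ satisfies $\Lie_y\mu=0$ and $\Lie_yK=0$. So, by
Lemma~\ref{vorticity},
\[
d(By)^\flat=d\iota_ydu_0^\flat=\Lie_y(\phi\,\iota_K\mu)=d\phi(y)\,\iota_K\mu,
\]
and \eqref{divcurl} gives
\[
\|By\|_s\lesssim\|\iota_ydu_0^\flat\|_0+\|d\phi(y)\,K\|_{s-1}.
\]
Both terms on the right multiply $y$ by a fixed tensor of Schwartz class. Such
a multiplication is compact from $H^s$ to $H^{s-1}$ by Rellich's theorem; on
$\R^3$ it is a norm limit of compactly supported ones. Hence $B$ sends weakly
null sequences in $E$ to null sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{global} gives $u_0\in\mathcal U$. The isometries $\varphi_\tau$
preserve $u_0$ and commute with $\gamma_t$, so they preserve $g_t$. Hence
$\Lambda_t$, $B$, $\Phi_t$, $\Omega$ and $\Omega^{-1}$ all commute with
$\varphi_{\tau*}$ and map $E$ to itself. On $E$, the operator $\Omega$ is an
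isomorphism by Lemma~\ref{invertible}. The integral in \eqref{split} is
compact on $E$ by Lemma~\ref{compact}, as its integrand is compact and norm
continuous. So $\Phi_1|_E$ is Fredholm of index zero. Finally, $\gamma_1$ is
smooth and axisymmetric, so
$y\mapsto D\gamma_1\,y=(\gamma_{1*}y)\circ\gamma_1$ is an isomorphism from $E$
onto $T_{\gamma_1}\A$.
\end{proof}

\subsection{Small swirl and coadjoint orbits}

The other two Fredholm theorems of \cite{LMP}, Theorems 5.11 and 5.13, follow
at once.

\begin{cor}\label{small}
Let $u_0$ be as in Theorem~\ref{main}. For every $v\in T_e\A$ sufficiently
close to $u_0$ in $H^s$, the derivative
$d\exp_e(v)\colon T_e\A\to T_{\exp_ev}\A$ is Fredholm of index zero.
\end{cor}

\begin{proof}
By Proposition~\ref{manifold}, $\exp_e\colon E\cap\mathcal U\to\A$ is a smooth
map of Hilbert manifolds. In a chart its derivative is norm continuous, and
the Fredholm operators of index zero form an open set.
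\end{proof}

\begin{cor}
Let $M$ be compact, and let $u_0,\tilde u_0\in E$ be smooth with $u_0$
swirl-free. If $\curl\tilde u_0=\eta_*\curl u_0$ for a smooth $\eta\in\A$,
then $d\exp_e(\tilde u_0)$ is Fredholm of index zero on $T_e\A$.
\end{cor}

\begin{proof}
We have $\iota_Kd\tilde u_0^\flat=\eta_*(\iota_Kdu_0^\flat)=0$. By
\eqref{cartan}, $\tilde u_0$ has constant swirl.
\end{proof}

\begin{remark}
Proposition~\ref{splitting} and Lemma~\ref{invertible} hold in any dimension,
with the same proofs. On an oriented surface $du_0^\flat=\phi\mu$, and the
proof of Lemma~\ref{compact} works on all of $V^s$. This reproves the
two-dimensional theorems of \cite{EMP,BMP} at smooth $u_0$, on any compact
oriented surface with or without boundary. As in the theorems of \cite{LMP},
the base field $u_0$ is smooth throughout. We do not address the extension to
all swirl-free $H^s$ fields that is announced without proof in
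\cite[Remarks 2.2 and 5.5]{LMP}.
\end{remark}

\end{document}
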